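\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fr}{F_{\mathrm{r}}}
\newcommand{\Cr}{C^*_{\mathrm{r}}}
\newcommand{\Cc}{C_{\mathrm{c}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\mathbf{1}}

\title[K-theory of $L^p$ operator algebras]{The K-theory of $L^p$~operator
algebras of groupoids and its dependence on~$p$}
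\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a second countable locally compact Hausdorff \'etale groupoid
with the Haagerup property, for example an amenable one.
We prove that for every $p \in [1,\infty]$, and every twist,
the reduced $L^p$~operator algebra of $G$ has the same K-theory
as the reduced C*-algebra.
This extends Phillips's computation for the $L^p$ Cuntz algebras.
For an isometric action of a locally compact group with the Haagerup property
on an $L^p$~operator algebra, we prove that the full and reduced
$L^p$~operator crossed products have the K-theory of the $L^1$~crossed product.
For general groupoids, independence of~$p$ fails as badly as it can.
We construct an \'etale groupoid $G$ such that
$K_0(\Fr^p(G)) \cong K_0(\Fr^q(G))$ only when $p$ and $q$ are equal or conjugate.
\end{abstract}

\maketitle

In~\cite{Ph}, Phillips computed the K-theory of the analogs $\mathcal{O}_d^p$
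of the Cuntz algebras on $L^p$~spaces.
For every $p \in [1,\infty)$ he found
$K_0(\mathcal{O}_d^p) \cong \Z/(d-1)\Z$ and $K_1(\mathcal{O}_d^p)=0$
(Theorem~7.19 there).
His main tool was a Pimsner-Voiculescu sequence for reduced
$L^p$~operator crossed products by~$\Z$ (Theorem~6.15 there).
The algebra $\mathcal{O}_d^p$ is the reduced $L^p$~operator algebra $\Fr^p(G)$
of an amenable \'etale groupoid~\cite{GL}.
His result therefore leads to the question whether $K_*(\Fr^p(G))$
is always independent of~$p$.

We prove three main results.
First, if the \'etale groupoid $G$ has the Haagerup property, then
\[
K_*(\Fr^p(G)) \cong K_*(\Cr(G)) \qquad \text{for all $p \in [1,\infty]$,}
\]
and the same holds with twists and with C*~coefficients
(Theorem~\ref{T-Gpd}).
This covers all amenable groupoids, and in particular all countable amenable groups.
Second, if a locally compact group $G$ with the Haagerup property acts isometrically
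on an $L^p$~operator algebra~$A$, then both of the maps
\[
L^1(G,A,\alpha) \longrightarrow F^p(G,A,\alpha) \longrightarrow \Fr^p(G,A,\alpha)
\]
are isomorphisms on K-theory (Theorem~\ref{T-CP}).
Third, the first result is false for general \'etale groupoids.
There is one whose groups $K_0(\Fr^p(G))$, for $p \in [1,2]$,
are pairwise nonisomorphic (Theorem~\ref{T-Ex}).
Nothing stronger is possible, since conjugate exponents always give
isomorphic K-groups.

Independence of~$p$ was known under geometric or growth conditions.
Liao and Yu~\cite{LY} treated groups in Lafforgue's class $\mathcal{C}'$
which have a rapid decay property,
and Chung~\cite{Ch} treated actions of finite dynamical complexity.
The closest results for groupoids are those of Austad, Ortega, and Palmstr\o m,
for polynomial growth~\cite{AOP1} and strong subexponential growth~\cite{AOP2}.
For $\ell^p$~Roe algebras, see~\cite{WXYZ}.
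Lafforgue's theory of unconditional completions~\cite{La1,La2}
deals with $L^1$~algebras, but the norm of $\Fr^p(G)$ is not in general unconditional.
Kasparov and Yu have announced an $L^p$ Baum-Connes theorem
for a class of groups~\cite{KY}.
We know of no published proof; their result may overlap with ours
in the case of a group with no coefficients.

The deep input for the first two results is the work of
Higson and Kasparov~\cite{HK} and of Tu~\cite{Tu}.
To apply it, we adjoin an auxiliary C*-algebra of coefficients,
acting on Hilbert space valued $L^p$~spaces.
Crossed products of this kind, for discrete groups, were studied for other purposes by
Krajczok, Samei, Siebenand, and Skalski~\cite{KSSS},
and the use of Hilbert spaces inside $L^p$ goes back to Herz~\cite{Hz}.
We then use the universal property of $KK^G$,
as Buss, Echterhoff, and Willett did for exotic crossed products~\cite{BEW},
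and compare completions on proper algebras, as Lafforgue did in~\cite{La1}.
The counterexample is modelled on the groupoids of
Higson, Lafforgue, and Skandalis~\cite{HLS}.
The new feature is a ghost idempotent which exists only when $p$ exceeds
a prescribed threshold.
We produce it from random permutations with biased signs,
which we analyze by the polynomial method of
Chen, Garza-Vargas, Tropp, and van Handel~\cite{CGTH}.

For discrete groups without the Haagerup property we obtain less.
A recent counterexample to the Baum-Connes conjecture~\cite{OAI}
gives a group for which the range of the trace on $K_0$
is different for $p=1$ and for $p$ near~$2$ (Proposition~\ref{P-Gp}).
We do not know a group which distinguishes two exponents in $(1,\infty)$.

Section~\ref{S-Lem} collects lemmas on Banach algebras,
and Section~\ref{S-Fun} gives a comparison theorem for functors.
We apply it to groupoids in Section~\ref{S-Gpd}
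and to crossed products in Section~\ref{S-CP}.
Section~\ref{S-Rand} contains the probabilistic estimates,
and Section~\ref{S-Ex} the counterexample.
Section~\ref{S-Prob} discusses discrete groups and some remaining problems.

All groups and groupoids are second countable, locally compact, and Hausdorff.
We write $p'$ for the exponent conjugate to~$p$, and $r(x)$ for the spectral radius.
A \emph{K-isomorphism} is a continuous homomorphism of Banach algebras
which induces isomorphisms on $K_0$ and~$K_1$.

\section{Lemmas on Banach algebras}\label{S-Lem}

The results in this section are essentially known.

\begin{lem}[Lemme 1.7.2 of~\cite{La1}]\label{L-Rad}
Let $\ph \colon C \to D$ be a continuous homomorphism of Banach algebras
with dense range, and let $S \subset C$ be a dense subalgebra.
If $r(\ph(x)) = r(x)$ for all $n$ and all $x \in M_n(S)$,
then $\ph$ is a K-isomorphism.
\end{lem}

Let $\Gamma$ be a finitely generated group,
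and let $\Gamma_k$ be its ball of radius~$k$.
For seminorms $N_1, N_2$ on $\C\Gamma$, write $N_1 \preceq N_2$ if
for every $\ep>0$ there is $C$ such that $N_1(f) \leq C e^{\ep k} N_2(f)$
for all $k$ and all $f$ supported in~$\Gamma_k$.
Write $N_1 \approx N_2$ if also $N_2 \preceq N_1$.

\begin{cor}\label{C-Sub}
If $N_1 \approx N_2$ are algebra norms on $\C\Gamma$,
then the maps from the completion in $\max(N_1,N_2)$
to the completions in $N_1$ and $N_2$ are K-isomorphisms.
\end{cor}

\begin{proof}
If $x \in M_n(\C\Gamma)$ is supported in $\Gamma_k$,
then $x^m$ is supported in $\Gamma_{km}$.
So $x$ has the same spectral radius for all three norms.
Apply Lemma~\ref{L-Rad}.
\end{proof}

The next lemma is a form of Morita invariance (compare~\cite{Pa}).
We prove it, since we want no nondegeneracy hypothesis on the corner.

\begin{lem}\label{L-Mor}
Let $e$ be an idempotent multiplier of a Banach algebra~$D$,
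and suppose that $DeD$ spans a dense subspace of~$D$.
Then the inclusion $eDe \to D$ is a K-isomorphism.
\end{lem}

\begin{proof}
Adjoining $e$ gives split extensions of $\C$ by $eDe$ and by~$D$,
so we may assume $e \in D$.
Passing to $C(S^1,D)$ shows that it is enough to treat~$K_0$.
Let $R$ be the unitization of~$D$, and let $I$ be the span of $ReR$,
a dense ideal in~$D$.
Every matrix over $I$ factors through some module $(eR)^k$,
and $K_0(eDe)$ is the Grothendieck group of the direct summands of these modules.

A class in $K_0(D)$ has the form $[P]-[1_n]$,
with $P$ an idempotent such that $P - 1_n \in M_m(D)$.
By perturbation and functional calculus we may assume $P-1_n \in M_m(I)$.
Since $P - P1_nP \in M_m(I)$, there is a surjection
$R^n \oplus (eR)^k \to PR^m$ which is an isomorphism modulo~$I$.
Its kernel $Q$ is finitely generated and projective, and $Q=QI$.
So $Q$ is a summand of some $(eR)^l$, and $[P]-[1_n] = k[e]-[Q]$ comes from $K_0(eDe)$.

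Now let $Q$ and $Q'$ be summands of $(eR)^k$, and let
$\left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right)
\colon Q \oplus R^n \to Q' \oplus R^n$ be an isomorphism.
After multiplying by a scalar matrix and perturbing, we may assume
$d = 1+xy$ with $y \colon R^n \to (eR)^l$ and $x \colon (eR)^l \to R^n$.
The map
\[
\begin{pmatrix} a & b & 0 \\ c & 1 & x \\ 0 & -y & 1 \end{pmatrix}
\colon Q \oplus R^n \oplus (eR)^l \to Q' \oplus R^n \oplus (eR)^l
\]
is invertible, since its Schur complement with respect to the last diagonal entry
is the given isomorphism.
Its Schur complement with respect to the middle entry is thus an isomorphism
$Q \oplus (eR)^l \to Q' \oplus (eR)^l$.
This proves injectivity.
\end{proof}

\begin{lem}\label{L-Gauss}
Let $p \in [1,\infty)$ and let $H \neq 0$ be a separable Hilbert space.
There are a probability measure $\omega$ and a linear isometry
$j \colon H \to L^p(\omega)$ with the following properties.
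\begin{enumerate}
\item For every strongly continuous unitary representation $u$ of a group on~$H$,
there is a strongly continuous isometric representation $w$ on $L^p(\omega)$
such that $w_g j = j u_g$ for all~$g$.
\item For $\sigma$-finite~$\mu$, the map $1 \otimes j$ embeds $L^p(\mu;H)$
isometrically in $L^p(\mu\times\omega)$.
Consequently $\|a \otimes 1_H\| = \|a\|$ for all $a \in L(L^p(\mu))$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $j$ to be the standard complex Gaussian process indexed by~$H$,
normalized in~$L^p$,
and take $w$ to be the Koopman representation of the Gaussian action of~$u$.
Part~(2) follows from Fubini's Theorem.
\end{proof}

\section{Completion functors and the Haagerup property}\label{S-Fun}

In this section $G$ is a group or an \'etale groupoid.
A \emph{$G$-algebra} is a separable C*-algebra with a continuous action of~$G$,
and homomorphisms of $G$-algebras are equivariant.
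A $G$-algebra $B$ is \emph{proper} if there are a locally compact proper $G$-space $Z$
and a nondegenerate equivariant homomorphism from $C_0(Z)$ to the center of $M(B)$,
compatible with the $C_0(G^{(0)})$-structures.
We say that $G$ has the \emph{Haagerup property} if it acts properly by isometries
on a continuous field of affine Euclidean spaces over~$G^{(0)}$.
Amenable groups and groupoids have this property~\cite{Tu}.

We use two known results.
For the first, see \cite{Th} for groups,
and \cite{PY} and Section~1 of~\cite{BP} for groupoids.
The second is from \cite{HK} and~\cite{Tu}.

\begin{thm}\label{T-Known}
\begin{enumerate}
\item Let $T$ be a homotopy invariant functor from $G$-algebras to an additive category.
Suppose that $T$ is exact on equivariantly split extensions,
and that it inverts the inclusion $eBe \to B$
whenever $e \in M(B)$ is a full invariant projection.
(This implies stability.)
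Then $T$ factors through $KK^G$.
\item If $G$ has the Haagerup property, then $C_0(G^{(0)})$ is a retract in $KK^G$
of a proper $G$-algebra.
Taking tensor products over $G^{(0)}$, the same is true of every $G$-algebra.
\end{enumerate}
\end{thm}

\begin{dfn}\label{D-Fun}
A \emph{completion functor} is a functor $F$ from $G$-algebras to Banach algebras
and contractive homomorphisms, together with a unital contractive action of $M(B)$
by multipliers on each $F(B)$, such that:
\begin{enumerate}
\item $F$ takes pointwise continuous paths of homomorphisms
to pointwise continuous paths.
\item $B \cdot F(B)$ spans a dense subspace of $F(B)$.
\item If $B_0$ is an invariant ideal in~$B$, or $B_0=eBe$ for an invariant projection
$e \in M(B)$, then $F(B_0) \to F(B)$ is isometric.
In the second case its range is $eF(B)e$.
\item If $q \colon B \to C$ has an equivariant section~$s$,
then $\id - F(sq)$ takes values in $F(\ker q)$.
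\end{enumerate}
\end{dfn}

\begin{thm}\label{T-Comp}
Suppose $G$ has the Haagerup property.
Let $\Phi \colon F \to F'$ be a natural transformation of completion functors.
If $\Phi_B$ is a K-isomorphism for every proper~$B$,
then it is a K-isomorphism for every~$B$.
\end{thm}

\begin{proof}
We check the hypotheses of Theorem~\ref{T-Known}(1) for $K_* \circ F$.
Homotopy invariance follows from~(1) of Definition~\ref{D-Fun}.
By (3) and~(4), $F$ takes split extensions to split extensions.
Let $e \in M(B)$ be a full invariant projection.
Make $D = F(B) \oplus B$ into a Banach algebra by using the action of $B$ on $F(B)$.
By~(2), $DeD$ spans a dense subspace of~$D$.
So $eDe \to D$ and $eBe \to B$ are K-isomorphisms by Lemma~\ref{L-Mor}.
Comparing the two split extensions and using~(3),
we see that $F(eBe) \to F(B)$ is a K-isomorphism.

The same applies to $F'$.
Therefore $B \mapsto (\Phi_B)_*$, regarded as a functor to the additive category
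of homomorphisms of graded abelian groups, factors through $KK^G$.
By Theorem~\ref{T-Known}(2), each $(\Phi_B)_*$ is a retract of an isomorphism,
hence an isomorphism.
\end{proof}

\section{The K-theory of $L^p$~operator algebras of \'etale groupoids}\label{S-Gpd}

Throughout this section, $G$ is an \'etale groupoid, $p \in [1,\infty]$,
and $L$ is a twist over~$G$, regarded as a Fell line bundle.
We omit $L$ from the notation when it is trivial.

\begin{ntn}\label{N-Gpd}
Let $B$ be a $G$-algebra, with fibers $B_x$ and action
$\beta_g \colon B_{s(g)} \to B_{r(g)}$.
Let $\Cc(G,L;B)$ be the algebra of compactly supported continuous sections
$g \mapsto f(g) \in L_g \otimes B_{r(g)}$, with the product
\[
(f_1f_2)(g) = \sum_{hk=g} f_1(h)\beta_h(f_2(k)).
\]
Let $L^I(G,L;B)$ be its completion in the norm
\[
\|f\|_I = \sup_{x \in G^{(0)}}
\max \Big( \sum_{s(g)=x}\|f(g)\|, \ \sum_{r(g)=x}\|f(g)\| \Big).
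\]
Let $x \in G^{(0)}$, and let $\rho$ be a possibly degenerate representation of $B_x$
on a separable Hilbert space~$H$.
Represent $\Cc(G,L;B)$ on the $\ell^p$~direct sum of the spaces $L_g \otimes H$,
for $s(g)=x$, by
\[
(\Lambda_{x,\rho}(f)\xi)(g)
 = \sum_{s(h)=x} (\rho\circ\beta_g^{-1})\big(f(gh^{-1})\big)\,\xi(h).
\]
Let $\Fr^p(G,L;B)$ be the completion in the norm
$\|f\|_{(p)} = \sup_{x,\rho}\|\Lambda_{x,\rho}(f)\|$.
\end{ntn}

For $p=2$ this is the reduced twisted C*~crossed product.
For $B=C_0(G^{(0)})$ it is the usual reduced algebra $\Fr^p(G,L)$,
which is defined using only $H=\C$.
This follows from Lemma~\ref{L-Gauss}(2) if $p<\infty$,
and from the row sum formula for the norm if $p=\infty$.
If $\supp(f)$ is covered by $N$ bisections, then, using the Schur test,
\begin{equation}\label{E-Norms}
\sup_g\|f(g)\| \leq \|f\|_{(p)} \leq \|f\|_I \leq N \sup_g\|f(g)\|.
\end{equation}

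\begin{lem}\label{L-GpdFun}
The assignments $B \mapsto L^I(G,L;B)$ and $B \mapsto \Fr^p(G,L;B)$
are completion functors.
\end{lem}

\begin{proof}
Representations of fibers pull back along homomorphisms,
so both are functors to Banach algebras and contractive homomorphisms.
For $m \in M(B)$, set $(mf)(g) = m_{r(g)}f(g)$ and $(fm)(g) = f(g)\beta_g(m_{s(g)})$.
In $\Lambda_{x,\rho}$ this multiplier acts as a diagonal operator
of norm at most $\|m\|$.
Sums of sections $g \mapsto \psi(g)\otimes b_{r(g)}$,
with $\psi \in \Cc(G,L)$ and $b \in B$,
are dense in both completions, by a partition of unity argument and~(\ref{E-Norms}).
Conditions (1), (2), and~(4) of Definition~\ref{D-Fun}, and the last part of~(3),
are clear on such sections.

If $B_0$ is an ideal or a corner in~$B$, then $(B_0)_x$ is a C*-subalgebra of~$B_x$.
Every representation of $(B_0)_x$ is therefore a subrepresentation of the restriction
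of a representation of~$B_x$.
This gives the isometry statement in~(3).
\end{proof}

\begin{thm}\label{T-Gpd}
Let $G$ be an \'etale groupoid with the Haagerup property, let $L$ be a twist over~$G$,
let $B$ be a $G$-algebra, and let $p \in [1,\infty]$.
Then $L^I(G,L;B) \to \Fr^p(G,L;B)$ is a K-isomorphism.
In particular, there is a canonical isomorphism
\[
K_*(\Fr^p(G,L)) \cong K_*(\Cr(G,L)),
\]
which preserves the classes of idempotent matrices over $\Cc(G,L)$.
\end{thm}

\begin{proof}
By Theorem~\ref{T-Comp} and Lemma~\ref{L-GpdFun}, we may assume that $B$ is proper,
over a space~$Z$.
Let $S$ be the span of the elements $\ph f\psi$,
with $\ph,\psi \in \Cc(Z)$ and $f \in \Cc(G,L;B)$.
It is a subalgebra, and it is dense because $C_0(Z)$ acts nondegenerately on~$B$.
Let $x \in M_n(S)$, and choose $\chi \in \Cc(Z)$ such that $\chi x = x\chi = x$.
For all $k \geq 1$ we have $x^k = \chi x^k\chi$.
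Since $C_0(Z)$ is central in $M(B)$, it follows that $x^k$ is supported in
\[
K = \{ g \in G \colon g \cdot \supp(\chi) \cap \supp(\chi) \neq \varnothing \},
\]
which is compact by properness.
By~(\ref{E-Norms}), the norms $\|\cdot\|_I$ and $\|\cdot\|_{(p)}$ are equivalent
on sections supported in~$K$.
So $x$ has the same spectral radius in both completions, and Lemma~\ref{L-Rad} applies.

For the last statement, take $B=C_0(G^{(0)})$
and apply the first statement to both $p$ and~$2$.
\end{proof}

\begin{exa}
For the Cuntz groupoid, the theorem and Cuntz's computation~\cite{Cu}
give back Theorem~7.19 of~\cite{Ph}.
The theorem applies equally to products of Cuntz groupoids,
to the groupoids of countable graphs,
and to all countable groups with the Haagerup property.
It also applies to every transformation groupoid of an action of a countable group
on a second countable locally compact space,
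provided the action is amenable or the group has the Haagerup property.
\end{exa}

\section{The K-theory of $L^p$~operator crossed products}\label{S-CP}

In this section $G$ is a group, $p \in [1,\infty)$,
and $(G,A,\alpha)$ is a nondegenerately $\sigma$-finitely representable
isometric $G$-$L^p$~operator algebra in the sense of~\cite{Ph}.
Call a representation of~$A$, or a covariant representation of $(G,A,\alpha)$,
\emph{admissible} if it is contractive and nondegenerate
and acts on the $L^p$~space of a $\sigma$-finite measure.
By Definition~3.3 of~\cite{Ph}, the norm of $F^p(G,A,\alpha)$ is the supremum
over all admissible covariant representations $(v,\pi)$.
For $\Fr^p(G,A,\alpha)$ one uses only the regular ones.
These act on $L^p(G;L^p(\mu))$ by
\[
(v_g\xi)(h) = \xi(g^{-1}h)
\qquad \text{and} \qquad
(\pi(a)\xi)(h) = \pi_0(\alpha_h^{-1}(a))\xi(h),
\]
with $\pi_0$ admissible, and they are admissible by Lemma~2.11 of~\cite{Ph}.

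\begin{ntn}\label{N-CP}
Let $B$ be a $G$-algebra.
Below, $(u,\rho)$ ranges over the possibly degenerate covariant representations of $B$
on separable Hilbert spaces~$H$.
If $\pi$ is an admissible representation of $A$ on $L^p(\mu)$,
then $\pi\otimes\rho$ represents $A\otimes_{\mathrm{alg}}B$ on $L^p(\mu;H)$,
and $\|\pi(a)\otimes\rho(b)\| \leq \|a\|\|b\|$ by Lemma~\ref{L-Gauss}(2).
Let $A_B$ be the Hausdorff completion in the seminorm
$\sup_{\pi,\rho}\|(\pi\otimes\rho)(\cdot)\|$.
The diagonal action $\gamma$ of $G$ on $A_B$ is isometric and continuous.

Set $F_1(B) = L^1(G,A_B,\gamma)$.
Let $F(B)$ be the Hausdorff completion of $\Cc(G,A_B,\gamma)$
for the supremum of the norms in the integrated forms of all pairs
$(v\otimes u, \, \pi\otimes\rho)$, with $(v,\pi)$ admissible.
Define $\Fr(B)$ in the same way, using only regular $(v,\pi)$,
and call its norm $\|\cdot\|_{\mathrm{r}}$.
There are contractive maps $F_1(B) \to F(B) \to \Fr(B)$.
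\end{ntn}

\begin{lem}\label{L-CPFun}
$F_1$, $F$, and $\Fr$ are completion functors.
Their values at $\C$ are $L^1(G,A,\alpha)$, $F^p(G,A,\alpha)$, and $\Fr^p(G,A,\alpha)$.
\end{lem}

\begin{proof}
Covariant representations pull back along homomorphisms, which gives functoriality.
A multiplier $m \in M(B)$ acts as $1\otimes\rho(m)$.
Conditions (1), (2), and~(4) of Definition~\ref{D-Fun}, and the last part of~(3),
are checked on the functions $g \mapsto \psi(g)\,a\otimes b$ with $\psi \in \Cc(G)$,
which span a dense subspace.
For the isometry statement in~(3),
we may restrict a covariant representation of $B_0$ to its essential subspace~$H$.
If $B_0$ is an ideal, it then extends to a covariant representation of $B$ on~$H$.
If $B_0 = eBe$, it is the compression by $e$ of the induced covariant representation
of $B$ on $Be\otimes_{eBe}H$.
So none of the norms in Notation~\ref{N-CP} decreases on passing from $B_0$ to~$B$.

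By Lemma~\ref{L-Gauss}(2) we have $A_{\C}=A$.
For $B=\C$ we may assume $\rho(1)=1$.
Taking $H=\C$ and $u$ trivial shows that the norms of $F(\C)$ and $\Fr(\C)$
dominate those of~\cite{Ph}.
Conversely, by Lemma~\ref{L-Gauss}, the pair $(v\otimes u, \, \pi\otimes1)$
is isometrically contained in the admissible covariant representation
$(v\otimes w, \, \pi\otimes1)$ on $L^p(\mu\times\omega)$.
Suppose $(v,\pi)$ is the regular representation associated with~$\pi_0$.
Then the isometry $(W\xi)(h) = (1\otimes w_h^{-1})\xi(h)$
conjugates $(v\otimes w, \, \pi\otimes1)$
to the regular representation associated with $\pi_0\otimes1$.
This proves the reverse inequalities.
\end{proof}

\begin{lem}\label{L-Smooth}
Let $x,z \in \Cc(G,A_B,\gamma)$ and let $K \subset G$ be compact.
There is $c$ such that $\sup_{h\in K}\|(xyz)(h)\| \leq c\|y\|_{\mathrm{r}}$
for all $y \in \Cc(G,A_B,\gamma)$.
\end{lem}

\begin{proof}
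Fix an admissible $\pi_0$ and a pair $(u,\rho)$,
and set $\tau = \pi_0\otimes\rho$, acting on $E = L^p(\mu;H)$.
Conjugation by $(W\xi)(h) = (1\otimes u_h^{-1})\xi(h)$ shows that the formula
\[
(\Lambda(y)\xi)(h) = \int_G \tau\big(\gamma_h^{-1}(y(g))\big)\xi(g^{-1}h)\,dg
\]
defines a representation on $L^p(G;E)$ with $\|\Lambda(y)\| \leq \|y\|_{\mathrm{r}}$.
For a unit vector $\eta \in E$, set $\xi_z(h) = \tau(\gamma_h^{-1}(z(h)))\eta$.
Then $\Lambda(y)\xi_z = \xi_{yz}$, and $\|\xi_z\|_p \leq \|z\|_{L^p(G;A_B)}$.
By H\"older's inequality, there is $c_0$, depending only on $x$ and~$K$,
such that $\|(\Lambda(x)\xi)(h)\| \leq c_0\|\xi\|_p$
for all $h \in K$ and $\xi \in \Cc(G,E)$.
Hence, for $h \in K$,
\[
\big\|\tau\big(\gamma_h^{-1}((xyz)(h))\big)\eta\big\|
 = \|(\Lambda(x)\Lambda(y)\xi_z)(h)\|
 \leq c_0\|y\|_{\mathrm{r}}\|z\|_{L^p(G;A_B)}.
\]
Take the supremum over $\eta$ and~$\tau$.
\end{proof}

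\begin{thm}\label{T-CP}
Let $G$ be a group with the Haagerup property, let $p \in [1,\infty)$,
and let $(G,A,\alpha)$ be a nondegenerately $\sigma$-finitely representable
isometric $G$-$L^p$~operator algebra.
Then the maps $L^1(G,A,\alpha) \to F^p(G,A,\alpha) \to \Fr^p(G,A,\alpha)$
are both K-isomorphisms.
\end{thm}

\begin{proof}
By Theorem~\ref{T-Comp} and Lemma~\ref{L-CPFun}, it suffices to show that
$F_1(B) \to F(B)$ and $F_1(B) \to \Fr(B)$ are K-isomorphisms
when $B$ is proper, over a space~$Z$.
Let $S$ be the span of the elements $\ph f\psi$,
with $\ph,\psi \in \Cc(Z)$ and $f \in \Cc(G,A_B,\gamma)$.
As in the proof of Theorem~\ref{T-Gpd}, it is a dense subalgebra,
and the powers of any $x \in M_n(S)$ are supported in a single compact set.
Applying Lemma~\ref{L-Smooth} to matrix entries, we get a constant $c$ such that
$\|x^{k+2}\|_1 \leq c\|x^k\|_{\mathrm{r}}$ for all $k \geq 1$.
So $x$ has the same spectral radius in all three algebras.
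Apply Lemma~\ref{L-Rad}.
\end{proof}

Question~8.1 of~\cite{Ph} asks whether $F^p(G,A,\alpha) \to \Fr^p(G,A,\alpha)$
is bijective for amenable~$G$.
The theorem shows that this is true at the level of K-theory.
Phillips and Schweitzer~\cite{PS} proved the Pimsner-Voiculescu sequence
and the Thom isomorphism for $L^1$~crossed products of Banach algebras
by isometric actions of $\Z$ and~$\R$.
So we recover the exact sequence of~\cite{Ph},
now for the full crossed product as well.
We also get the analog of Connes's theorem anticipated at the end of Section~6 there.

\begin{cor}
If $G=\R$, then
$K_i(F^p(\R,A,\alpha)) \cong K_i(\Fr^p(\R,A,\alpha)) \cong K_{1-i}(A)$ for $i=0,1$.
\end{cor}

\section{Random signed permutations}\label{S-Rand}

In this section and the next, $\Gamma$ is the free group on generators $a$ and~$b$.
We write $\lambda_p$ for its left regular representation on $\ell^p(\Gamma)$,
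and $\lambda=\lambda_2$.
For $f \in \C\Gamma$, we let $|f|$ be the pointwise absolute value
and $\|f\|_p$ the $\ell^p$~norm.
Haagerup's inequality~\cite{Ha}, interpolated with the trivial case $p=1$, gives
\begin{equation}\label{E-RD}
\|f\|_p \leq \|\lambda_p(f)\| \leq (k+1)^2\|f\|_p
\qquad \text{for $p \in [1,2]$ and $\supp(f)\subset\Gamma_k$.}
\end{equation}
We will construct finite actions of $\Gamma$ which, in the limit,
contain only one prescribed representation apart from a tempered part.

\begin{ntn}\label{N-Sigma}
Fix $\theta \in (3^{-1/2},1)$.
For $g \neq 1$, let $g^-$ be the reduced word $g$ with its last letter deleted.
Let $(\ep_g)_{g\neq1}$ be independent random signs with mean~$\theta$.
Set $\xi_1=1$ and $\xi_g = \xi_{g^-}\ep_g$,
and let $H$ be the closed span of these random variables in~$L^2$.
Since $\E(\xi_g\xi_h) = \theta^{|g^{-1}h|}$,
the formula $\sigma(g)\xi_h=\xi_{gh}$ defines a unitary representation on~$H$.
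The vectors
\[
\eta_1=1 \qquad\text{and}\qquad
\eta_g = (1-\theta^2)^{-1/2}(\xi_g-\theta\xi_{g^-}) \quad (g \neq 1)
\]
form an orthonormal basis, which we use to identify $H$ with $\ell^2(\Gamma)$.
\end{ntn}

The $\eta_g$, ordered by length, are uniformly bounded martingale differences.
So Burkholder's inequality gives constants $C_q$, for $q<\infty$, such that
\begin{equation}\label{E-Kh}
\|\xi\|_{L^q} \leq C_q\|\xi\|_{L^2} \qquad \text{for all $\xi \in H$.}
\end{equation}
The representation $\sigma$ is one of those of Pytlik and Szwarc~\cite{PSz}.

\begin{lem}\label{L-Char}
For $w \in \Gamma\setminus\{1\}$, the operator $\sigma(w)-\lambda(w)$ has finite rank
and trace $\theta^{l(w)}$, where $l(w)$ is the cyclically reduced length of~$w$.
\end{lem}

\begin{proof}
For a letter~$s$ we have $\sigma(s)\eta_g=\eta_{sg}$ unless $g \in \{1,s^{-1}\}$.
This gives finiteness of the rank.
The identity
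$\sigma(gh)-\lambda(gh) = (\sigma(g)-\lambda(g))\sigma(h)+\lambda(g)(\sigma(h)-\lambda(h))$
shows that the trace is the same for $gh$ and $hg$.
So assume $w$ is cyclically reduced.
The diagonal of $\lambda(w)$ is zero,
and $\langle\sigma(w)\eta_1,\eta_1\rangle=\theta^{|w|}$.
It remains to show that $\langle\sigma(w)\eta_g,\eta_g\rangle=0$ for $g\neq1$.

Say that a vertex $h$ of the Cayley tree is \emph{beyond} the oriented edge $(y,z)$
if it is closer to $z$ than to~$y$.
If it is not, then $\xi_h$ is orthogonal to $\xi_z-\theta\xi_y$.
Since $1$ is on the axis of~$w$, the edge $(g^-,g)$ either lies on the axis
or points away from it.
In both cases, one of the edges $(g^-,g)$ and $(wg^-,wg)$
has no endpoint beyond the other.
So the inner product vanishes.
\end{proof}

\begin{ntn}
Let $U_a$ and $U_b$ be uniform random permutations of $\{1,\ldots,n\}$,
and let $\ep_{s,x}$, for $s\in\{a,b\}$ and $1 \leq x \leq n$,
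be random signs with mean~$\theta$.
Take all of these to be independent.
Define a random representation of $\Gamma$ on $\C^n$ by
$\Pi_n(s)\delta_x = \ep_{s,x}\delta_{U_s(x)}$.
Norms on $\C^n$ are taken with respect to normalized counting measure,
and $\one$ is the constant function.
The trace $\Tr$ is not normalized.
\end{ntn}

The proof of the next proposition follows~\cite{CGTH}.
The passage to $|f|$ is in the spirit of the positivization trick of~\cite{MS}.
Outliers in a related block model are treated by the same method in~\cite{BM}.

\begin{prp}\label{P-Poly}
Let $f\in\C\Gamma$ be selfadjoint, and set $\rho=\|\lambda(|f|)\|$.
Let $h \colon \R\to\R$ be smooth and zero on a neighborhood of $[-\rho,\rho]$.
Then
\[
\lim_{n\to\infty}\E\Tr h(\Pi_n(f)) = \Tr h(\sigma(f)).
\]
\end{prp}

\begin{proof}
Choose $k\geq1$ with $\supp(f)\subset\Gamma_k$.
Let $J$ be the interval $[-\|f\|_1-1, \, \|f\|_1+1]$,
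and let $\|\cdot\|_J$ be the supremum norm on~$J$.
Constants $C$ depend only on~$f$.

Let $w \neq 1$ be cyclically reduced, with $|w|\leq m\leq n$.
Classify the fixed points $x$ of $w$ by the based labelled graph $\Theta$
traced out by the closed path at $x$ which spells~$w$.
Suppose $\Theta$ has $v$ vertices and $e=e_a+e_b$ edges, with $e_s$ of them labelled~$s$,
and that $o$ edges are traversed an odd number of times.
Every vertex has degree at least~$2$, so $v\leq e\leq m$.
Counting the embeddings of $\Theta$ in $\{1,\ldots,n\}$, and putting $z=1/n$, we get
\begin{equation}\label{E-Word}
\frac1n\,\E\Tr\Pi_n(w) = \sum_\Theta \theta^{o}z^{1+e-v}
\frac{\prod_{i<v}(1-iz)}{\prod_{i<e_a}(1-iz)\prod_{i<e_b}(1-iz)}.
\end{equation}
The derivative of the right side at $z=0$, which we call $\nu(w)$,
is the sum of $\theta^o$ over those $\Theta$ which are cycles.
These correspond to the ways of writing $w$ as a positive power.
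Extend $\nu$ to a conjugation invariant linear functional on $\C\Gamma$ with $\nu(1)=0$.
Then $0\leq\nu(w)\leq|w|$, and $\nu(w)=\theta^{l(w)}$ if $w$ is not a proper power.

Let $\psi$ be a real polynomial of degree at most $d$, with $d\geq1$, and set $m=kd$.
By~(\ref{E-Word}), for $n\geq m$ we have
$\frac1n\E\Tr\psi(\Pi_n(f))=\Psi(1/n)$, where $\Psi=P/\Delta$,
the polynomial $P$ has degree at most $3m$, and $\Delta(z)=\prod_{i<m}(1-iz)^2$.
Moreover, $\Psi(0)=\langle\psi(\lambda(f))\delta_1,\delta_1\rangle$
and $\Psi'(0)=\nu(\psi(f))$.
Set $N=36m^2$, and let $\|\cdot\|$ be the supremum norm on $[0,1/N]$.
On this interval $\frac14\leq\Delta\leq1$, $|\Delta'|\leq m^2$, and $|\Delta''|\leq m^4$.
For $n\geq N$ we have $|P(1/n)|\leq\|\psi\|_J$,
and every point of the interval is within $N^{-2}$ of such a point $1/n$.
Markov's polynomial inequality gives $\|P'\|\leq18m^2N\|P\|$.
Hence $\|P\|\leq\|\psi\|_J+\frac12\|P\|$, so $\|P\|\leq2\|\psi\|_J$.
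Applying Markov's inequality twice more, we get
$\|\Psi'\|\leq Cm^4\|\psi\|_J$ and $\|\Psi''\|\leq Cm^8\|\psi\|_J$.
Therefore $|\nu(\psi(f))|\leq Cd^4\|\psi\|_J$ and
\begin{equation}\label{E-Master}
\big|\E\Tr\psi(\Pi_n(f))-n\langle\psi(\lambda(f))\delta_1,\delta_1\rangle-\nu(\psi(f))\big|
\leq\frac{Cd^8}{n}\|\psi\|_J.
\end{equation}
For $n\geq N$ this is Taylor's Theorem.
For $n<N$ it follows by bounding the three terms separately.

The Chebyshev coefficients of a smooth function on $J$ decay faster than any power.
So $\psi\mapsto\nu(\psi(f))$ extends to a compactly supported distribution~$\nu_f$.
Since $h(\lambda(f))=0$, the estimate~(\ref{E-Master}) implies
$\E\Tr h(\Pi_n(f))\to\nu_f(h)$.
The operator $\psi(\sigma(f))-\psi(\lambda(f))$ has rank at most $Cd$.
So $\psi\mapsto\Tr\big(\psi(\sigma(f))-\psi(\lambda(f))\big)$ likewise extends
to a compactly supported distribution $\nu_f'$, and $\nu_f'(h)=\Tr h(\sigma(f))$.
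It remains to show that $\nu_f-\nu_f'$ is supported in $[-\rho,\rho]$.
By the Paley-Wiener Theorem (see Section~4 of~\cite{CGTH}),
it suffices to show that its moments $M_m$ satisfy $\limsup_m|M_m|^{1/m}\leq\rho$.

Put $\ph=|f|$. By Lemma~\ref{L-Char},
\[
|M_m|\leq km\sum_{w \text{ a proper power}}\ph^m(w).
\]
A proper power in the support of $\ph^m$ has a reduced expression $w=gu^jg^{-1}$
with $2\leq j\leq km$.
Consider a walk from $1$ to $w$ with $m$ steps from $\Gamma_k$.
Cut it at the first times that its position has the prefixes $g$, $gu$, $gu^2$, and $gu^j$.
These times are in weakly increasing order,
and at each of them the walk is within distance $k$ of that prefix.
Let $\chi$ be the characteristic function of $\Gamma_k$,
and let $\Phi_i=\chi\ph^i\chi \in \C\Gamma$.
It follows that
\[
\ph^m(w)\leq\sum_{m_1+\cdots+m_5=m}
\Phi_{m_1}(g)\Phi_{m_2}(u)\Phi_{m_3}(u)\Phi_{m_4}(u^{j-2})\Phi_{m_5}(g^{-1}).
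\]
We have $\|\Phi_i\|_2\leq|\Gamma_k|^2\rho^i$.
Bound the fourth factor by its $\ell^2$~norm,
and apply the Cauchy-Schwarz inequality to the sums over $g$ and over~$u$.
This gives $|M_m|\leq(km)^2(m+1)^4|\Gamma_k|^{10}\rho^m$, as required.
\end{proof}

We now select a deterministic sequence.
We also allow $\theta=1$, in which case $H=\C$, all $\xi_g$ equal~$1$,
and $\sigma$ is trivial.

\begin{prp}\label{P-Seq}
Let $\theta\in(3^{-1/2},1)$.
There are representations $\pi_j$ of $\Gamma$ by signed permutation matrices
on spaces $\C^{n_j}$, and orthogonal projections $P_j$ on these spaces,
such that for all $f\in\C\Gamma$:
\begin{enumerate}
\item No element of $\Gamma_j\setminus\{1\}$ has a fixed point
in the permutation action underlying~$\pi_j$.
\item $\pi_j(f)\one$ is in the range of $P_j$ for all large~$j$,
and $\|\pi_j(f)\one\|_2\to\|\sigma(f)\xi_1\|$.
\item $\sup_j\|P_j\|_{2\to q}<\infty$ for every $q<\infty$.
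\item $\limsup_j\|\pi_j(f)P_j\|_{2\to2}\leq\|\sigma(f)\|$.
\item $\limsup_j\|\pi_j(f)(1-P_j)\|_{2\to2}\leq\|\lambda(|f|)\|$.
\end{enumerate}
Moreover, the underlying permutation representations,
together with the projections onto the constants,
have the same properties for $\theta=1$.
\end{prp}

\begin{proof}
Fix~$R$.
We claim that the joint distribution of the functions $\Pi_n(g)\one$ on $\{1,\ldots,n\}$,
for $g\in\Gamma_R$, converges in probability to that of $(\xi_g)_{g\in\Gamma_R}$.
By~(\ref{E-Word}) with all signs equal to~$1$,
the expected number of $x$ for which $g\mapsto g^{-1}x$ is not injective on $\Gamma_R$
is bounded in~$n$.
Condition on the permutations.
For every other~$x$, the vector $((\Pi_n(g)\one)(x))_{g \in \Gamma_R}$
has the distribution of $(\xi_g)_{g \in \Gamma_R}$.
The vectors at $x$ and $y$ are independent unless $\Gamma_Rx$ meets $\Gamma_Ry$.
Chebyshev's inequality now proves the claim.

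Let $P_{n,R}$ be the projection onto the span of the $\Pi_n(g)\one$ for $g\in\Gamma_R$,
and let $P_{\infty,R}$ be the projection onto the span of the corresponding~$\xi_g$.
Fix $f \in \C\Gamma$ and $\ep>0$, and set $\rho=\|\lambda(|f|)\|^2$ and $y=f^*f$.
Then $\|\lambda(|y|)\|\leq\rho$.
Choose a smooth $h\geq0$ which vanishes on $(-\infty, \, \rho+\ep/2]$
and satisfies $t\leq\rho+\ep+h(t)$ for all~$t$. Then
\[
\|\Pi_n(f)(1-P_{n,R})\|^2\leq\rho+\ep+\Tr\big((1-P_{n,R})h(\Pi_n(y))\big).
\]
The $\xi_g$ are linearly independent.
So the claim, and polynomial approximation of~$h$, show that
the bounded random variable $\Tr\big(P_{n,R}h(\Pi_n(y))\big)$
converges in probability to $\Tr\big(P_{\infty,R}h(\sigma(y))\big)$.
By Proposition~\ref{P-Poly}, the expectation of the last term in the display
converges to $\Tr\big((1-P_{\infty,R})h(\sigma(y))\big)$.
This tends to zero as $R\to\infty$, because $h(\sigma(y))$ has finite rank.
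Hence
\begin{equation}\label{E-Prob}
\lim_{R\to\infty}\limsup_{n\to\infty}
\mathbb{P}\big(\|\Pi_n(f)(1-P_{n,R})\|^2>\rho+2\ep\big)=0.
\end{equation}

We use two further known facts about $U_a$ and $U_b$.
The numbers of cycles of lengths $1,\ldots,j$ in their Schreier graph
converge in distribution to independent Poisson variables~\cite{DJPP}.
So, for fixed~$j$, the probability of~(1) is bounded away from zero for large~$n$.
Also, in the unsigned permutation representation restricted to $\one^\perp$,
the norm of each $f \in \C\Gamma$ converges in probability to $\|\lambda(f)\|$
(Theorem~3 of~\cite{BC}).

Enumerate $\Q[i]\Gamma$.
For $j\geq2$, first use~(\ref{E-Prob}) to choose a large $R_j\geq j$,
and then choose a large~$n_j$.
We obtain a realization $\pi_j$ of $\Pi_{n_j}$, with $P_j=P_{n_j,R_j}$,
which has the following three properties.
It satisfies~(1).
The bound in~(5), and its unsigned analog, hold to within $1/j$
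for the first $j$ elements of the enumeration.
Finally, the distribution of $(\pi_j(g)\one)_{g\in\Gamma_{R_j+j}}$
has density between $1-1/j$ and $1+1/j$
with respect to that of $(\xi_g)_{g\in\Gamma_{R_j+j}}$.
This last property can be arranged because the latter distribution
gives positive mass to every sign pattern with $\xi_1=1$.
It implies (2) and~(4), and, by~(\ref{E-Kh}), also~(3).
Part~(5) follows for all $f$ by approximation.
In the unsigned case, (2), (3), and~(4) are trivial.
\end{proof}

\section{A groupoid whose K-theory determines $p$}\label{S-Ex}

For $t\in[1,2)$, set $\theta=3^{1/t-1}\in(3^{-1/2},1]$.
Let $(\pi_j)$ and $(P_j)$ be any sequences with the five properties
in Proposition~\ref{P-Seq} for this value of~$\theta$.
For $p\in[1,2]$, let $Q_t^p$ be the completion of $\C\Gamma$ in the norm
\[
N(f)=\limsup_{j\to\infty}\|\pi_j(f)\|_{p\to p}.
\]
We show that the K-theory of $Q_t^p$ jumps at $p=t$.
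Transporting finitely supported vectors by $\delta_g\mapsto\pi_j(g)\delta_x$,
and using Proposition~\ref{P-Seq}(1), we get
\begin{equation}\label{E-Low}
\|\lambda_p(f)\|\leq N(f)\leq\|f\|_1.
\end{equation}

\begin{lem}\label{L-Key}
Let $p\in(1,2]$. Set
\[
N_0(f)=\max(\|\lambda_p(f)\|,\|\lambda(f)\|)
\qquad\text{and}\qquad
N_1(f)=\max(N_0(f),\|\sigma(f)\|).
\]
Then $N_0\approx\|\lambda_p(\cdot)\|$ and $N\approx N_1$.
If $p\leq t$, then also $N_1\approx N_0$.
\end{lem}

\begin{proof}
The first statement follows from~(\ref{E-RD}), since $\|f\|_2\leq\|f\|_p$.
In the rest of the proof, numbers refer to the parts of Proposition~\ref{P-Seq}.
By (3) and duality, $C_q=\sup_j\|P_j\|_{q\to2}$ is finite for each $q\in(1,2]$.
For $f,c\in\C\Gamma$, using~(2) and $\|\cdot\|_p\leq\|\cdot\|_2$ on $\C^{n_j}$, we get
\[
\|\sigma(fc)\xi_1\|
\leq C_p\limsup_j\|\pi_j(f)\pi_j(c)\one\|_p
\leq C_pN(f)\|\sigma(c)\xi_1\|.
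\]
So $\|\sigma(f)\|\leq C_pN(f)$. With~(\ref{E-Low}), this gives $N_1\preceq N$.

For the reverse, (4) implies
$\limsup_j\|\pi_j(f)P_j\|_{p\to p}\leq C_p\|\sigma(f)\|$.
Fix $k$ and $q\in(1,p)$.
Consider the bilinear map $(f,\xi)\mapsto\pi_j(f)(1-P_j)\xi$,
for $f$ supported in~$\Gamma_k$.
As a map $\ell^1(\Gamma_k)\times L^q\to L^q$, it has norm at most $1+C_q$.
By~(5), (\ref{E-RD}), and compactness of the unit sphere of $\ell^2(\Gamma_k)$,
for large $j$ it has norm at most $2(k+1)^2$
as a map $\ell^2(\Gamma_k)\times L^2\to L^2$.
Define $\vartheta$ and $s$ by
\[
\frac1p=\frac{1-\vartheta}{q}+\frac\vartheta2
\qquad\text{and}\qquad
\frac1s=1-\vartheta+\frac\vartheta2.
\]
Then $0\leq1/s-1/p\leq1/q'$.
Bilinear interpolation and H\"older's inequality give
\begin{align*}
\limsup_j\|\pi_j(f)(1-P_j)\|_{p\to p}
&\leq2(1+C_q)(k+1)^2\|f\|_s\\
&\leq2(1+C_q)(k+1)^2(2\cdot3^k)^{1/q'}\|f\|_p.
\end{align*}
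Since $q'$ can be taken arbitrarily large, $N\preceq N_1$.

Now suppose $p\leq t$, so that $3\theta^{p'}\leq1$.
We use the argument of Cowling, Haagerup, and Howe~\cite{CHH}.
Let $f$ be supported in $\Gamma_k$, and set $y=f^*f$ and $M=(k+1)^2\|f\|_p$.
By~(\ref{E-RD}), $\|y^m\|_p\leq M^{2m}$.
The $\ell^{p'}$~norm of $w\mapsto\theta^{|w|}$ on $\Gamma_{2km}$ is at most $3km+1$.
So
\[
\langle\sigma(y)^m\xi_g,\xi_g\rangle
\leq\theta^{-2|g|}\sum_w|y^m(w)|\theta^{|w|}
\leq\theta^{-2|g|}(3km+1)M^{2m}.
\]
Hence the spectral measure of $\sigma(y)$ at each $\xi_g$ is supported in $[0,M^2]$.
These vectors span a dense subspace, so $\|\sigma(f)\|\leq M$.
Thus $N_1\preceq N_0$.
\end{proof}

\begin{prp}\label{P-Q}
Let $t\in[1,2)$ and $p\in[1,2]$. Then
\[
K_1(Q_t^p)\cong\Z^2
\qquad\text{and}\qquad
K_0(Q_t^p)\cong\begin{cases}\Z& p\leq t\\ \Z^2& p>t.\end{cases}
\]
\end{prp}

\begin{proof}
The group $\Gamma$ has the Haagerup property~\cite{Ha},
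and $K_0(\Cr(\Gamma))\cong\Z$ and $K_1(\Cr(\Gamma))\cong\Z^2$ by~\cite{PV}.
By Theorem~\ref{T-Gpd}, $\ell^1(\Gamma)\to\Fr^p(\Gamma)$ is a K-isomorphism,
and these algebras have the same K-groups as $\Cr(\Gamma)$.
For $p=1$ we have $Q_t^1=\ell^1(\Gamma)$ by~(\ref{E-Low}), and we are done.
For $p>1$, let $D_0$ and $D_1$ be the completions of $\C\Gamma$ in $N_0$ and~$N_1$.
By Lemma~\ref{L-Key} and Corollary~\ref{C-Sub},
the map $\ell^1(\Gamma)\to D_0$ is a K-isomorphism and $K_*(Q_t^p)\cong K_*(D_1)$.
If $p\leq t$, then also $K_*(D_1)\cong K_*(D_0)$, and we are again done.

So assume $p>t$. Set
\[
\theta_0=\frac1{3\theta},\qquad
\zeta=3\theta+\frac1\theta=3^{1/t}+3^{1/t'},\qquad
c=\frac{4(\theta-\theta_0)}{3\theta-\theta_0}.
\]
Then $\zeta\in(2\sqrt3,4]$ and $c\in(0,1]$.
Let $x=a+a^{-1}+b+b^{-1}$, and define $\ph \colon \Gamma \to \R$ by
\[
\theta^{|g|}=c\ph(g)+(1-c)\theta_0^{|g|}.
\]
A calculation shows that $\ph$ is radial, $\ph(1)=1$, and $\ph*x=\zeta\ph$.
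So $\ph$ is the spherical function with eigenvalue~$\zeta$.
It is positive definite, and its cyclic representation $\sigma_0$,
on a Hilbert space $H_0$, is irreducible~\cite{FP}.
(It belongs to the complementary series if $\zeta<4$, and is trivial if $\zeta=4$.)
The cyclic vector is an eigenvector of $\sigma_0(x)$ with eigenvalue~$\zeta$.
The function $\theta_0^{|g|}$ is positive definite~\cite{Ha},
and it is square summable since $3\theta_0^2<1$.
Therefore $\sigma_0\subset\sigma\subset\sigma_0\oplus\lambda$.
It follows that $D_1$ is the closure of $\C\Gamma$ in $D_0\oplus L(H_0)$.
Also, the essential norm of $\sigma_0(f)$ is at most $\|\lambda(f)\|$,
by Lemma~\ref{L-Char} (or trivially, if $\theta=1$).

Orient the Cayley tree towards an end.
This writes $\lambda_p(x)$ as a sum of two operators, of norms $3^{1/p}$ and $3^{1/p'}$.
Since $t<p\leq2$, we get
\[
N_0(x)\leq3^{1/p}+3^{1/p'}<\zeta.
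\]
So the spectrum of $x$ in $D_0\oplus L(H_0)$ is contained in the union of
a closed disk about~$0$, of radius less than~$\zeta$,
and finitely many eigenvalues of $\sigma_0(x)$ of finite multiplicity.
By Runge's Theorem, the spectral idempotent at $\zeta$ is a limit of polynomials in~$x$.
Thus $D_1$ contains $(0,P)$ for some nonzero finite rank projection~$P$.
Since $\sigma_0$ is irreducible, $D_1$ contains $0\oplus K(H_0)$.
By the bound on the essential norm, the quotient is~$D_0$.
The K-isomorphism $\ell^1(\Gamma)\to D_0$ factors through~$D_1$,
so the six term exact sequence splits.
Hence $K_*(D_1)\cong K_*(D_0)\oplus K_*(K(H_0))$, as desired.
\end{proof}

We write $[p>t]$ for the number which is $1$ if $p>t$ and $0$ otherwise.

\begin{lem}\label{L-Cone}
For every $t\in(1,2)$ there is an \'etale groupoid $G_t$ such that,
for all $p\in[1,2]$ and $i=0,1$,
\[
K_i(\Fr^p(G_t))\cong\Z^{6+[p>1]+[p>t]}.
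\]
\end{lem}

\begin{proof}
Take $(\pi_j)$ from Proposition~\ref{P-Seq}, with $\theta=3^{1/t-1}$.
Let $\Lambda=\Gamma\times\Z/2\Z$ act on $Y_j=\{1,\ldots,n_j\}\times\{\pm1\}$.
The generators of $\Gamma$ act by $s(x,\iota)=(U_s(x), \, \ep_{s,x}\iota)$,
using the permutations and signs of~$\pi_j$,
and the generator $z$ of $\Z/2\Z$ changes the sign of~$\iota$.
Let $Y=\coprod_jY_j$, and let $\mathcal{H}$ be the groupoid of germs
of the action of $\Lambda$ on the one point compactification of~$Y$.
It is the union of the discrete orbit equivalence relation $\mathcal{R}$ on~$Y$
and a copy of $\Lambda$ at infinity.
It is Hausdorff, because each nontrivial element of $\Lambda$
has only finitely many fixed points in~$Y$.

We have $\Cc(\mathcal{H})=\Cc(\mathcal{R})+\C\Lambda$.
The norm in $\Fr^p(\mathcal{H})$ is the supremum of the operator norms
on the spaces $\ell^p(Y_j)$ and $\ell^p(\Lambda)$.
Let $I$ be the closure of the ideal $\Cc(\mathcal{R})$.
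As in~(\ref{E-Low}), the norm of $f\in\C\Lambda$ on $\ell^p(\Lambda)$
is at most the upper limit of its norms on $\ell^p(Y_j)$.
So $\Fr^p(\mathcal{H})/I$ is the completion of $\C\Lambda$ in this upper limit.
On odd functions $\Gamma$ acts by $\pi_j$,
and on even functions by the underlying permutation representation.
Using the central idempotents $\frac12(1\pm z)$, we get
\[
\Fr^p(\mathcal{H})/I\cong Q_1^p\oplus Q_t^p.
\]

For a locally compact space~$W$, regarded as a groupoid of units,
the definition of the norm gives $\Fr^p(\mathcal{H}\times W)=C_0(W,\Fr^p(\mathcal{H}))$,
and similarly for any other \'etale groupoid in place of $\mathcal{H}$.
Let
\[
\mathcal{C}=\big(\mathcal{H}\times(0,1)\big)\cup\big(\mathcal{R}\times\{1\}\big).
\]
This is the restriction of $\mathcal{H}\times(0,1]$ to an open invariant set of units.
So $\Fr^p(\mathcal{C})$ consists of the functions $F\in C_0((0,1],\Fr^p(\mathcal{H}))$
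such that $F(1)\in I$.
It contains the contractible ideal $C_0((0,1],I)$,
with quotient $C_0((0,1), \, Q_1^p\oplus Q_t^p)$.
By Proposition~\ref{P-Q},
\[
K_0(\Fr^p(\mathcal{C}))\cong\Z^4
\qquad\text{and}\qquad
K_1(\Fr^p(\mathcal{C}))\cong\Z^{2+[p>1]+[p>t]}.
\]
Take $G_t=\mathcal{C}\times S^1$.
\end{proof}

\begin{thm}\label{T-Ex}
There is a second countable locally compact Hausdorff \'etale groupoid $G$
such that, for $p,q\in[1,\infty]$ and $i\in\{0,1\}$,
the groups $K_i(\Fr^p(G))$ and $K_i(\Fr^q(G))$ are isomorphic
if and only if $q=p$ or $q=p'$.
\end{thm}

\begin{proof}
For any \'etale groupoid, composition with $g\mapsto g^{-1}$ transposes the matrices
in the regular representations.
It therefore extends to an isometric anti-isomorphism $\Fr^p(G)\to\Fr^{p'}(G)$.
So conjugate exponents give isomorphic K-groups,
and we need only distinguish exponents in $[1,2]$.

Enumerate $\Q\cap(1,2)$ as $(t_l)$, with $l$ running through the primes.
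Let $W_l$ be the reduced mapping cone of the map $z\mapsto z^l$ of the pointed circle,
with the base point removed.
For a Banach algebra~$D$, this map induces multiplication by $l$ on $K_*(C_0(\R,D))$.
So if $K_0(D)\cong K_1(D)\cong\Z^m$, the mapping cone sequence shows that
both K-groups of $C_0(W_l,D)$ are isomorphic to $(\Z/l\Z)^m$.

Set $G=\coprod_l G_{t_l}\times W_l$.
Then $\Fr^p(G)$ is the $c_0$~direct sum of the algebras $C_0(W_l,\Fr^p(G_{t_l}))$.
By Lemma~\ref{L-Cone} and continuity of K-theory, for $p\in[1,2]$ we have
\[
K_i(\Fr^p(G))\cong\bigoplus_{l\text{ prime}}(\Z/l\Z)^{6+[p>1]+[p>t_l]}.
\]
If $1\leq p<q\leq2$, choose $l$ such that $p<t_l<q$.
The $l$-torsion subgroups for $p$ and for $q$ are then finite, and have different orders.
\end{proof}

\section{Discrete groups and remaining problems}\label{S-Prob}

The hypothesis in Theorem~\ref{T-Gpd} cannot be dropped even for groups.
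This is a consequence of the preprint~\cite{OAI}, which is not used elsewhere in this paper.
Let $\tau$ be the canonical trace, which takes the coefficient of the identity.

\begin{prp}\label{P-Gp}
There is a finitely generated group $G$ such that $\tau$ takes only rational values
on $K_0(\Fr^1(G))$, but takes an irrational value on $K_0(\Fr^p(G))$
for all $p$ in a neighborhood of~$2$.
\end{prp}

\begin{proof}
Theorem~1.1 of~\cite{OAI} gives a finitely generated group $G$
and a projection in $\Cr(G)$ with irrational trace.
Approximate it closely by $x\in\C G$ with $\|\lambda_2(x^2-x)\|<\frac14$.
By the Riesz-Thorin Theorem, $\|\lambda_p(x^2-x)\|<\frac14$ for all $p$ near~$2$.
For such~$p$, the binomial series for
$\frac12+(x-\frac12)(1+4(x^2-x))^{-1/2}$
converges in $\Fr^p(G)$ to an idempotent.
Its trace does not depend on~$p$, and so is irrational.

The group of~\cite{OAI} has the form $V\rtimes\Lambda$,
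where $V$ is abelian and $\Lambda$ has an infinite graphical
small cancellation presentation.
Thus $\Lambda$ is a direct limit of hyperbolic groups~\cite{Ol}.
For such groups, the assembly map to $K_*(\ell^1(\Lambda,B))$ is bijective
for every $\Lambda$-algebra $B$ \cite{BEL}.
(See \cite{Kr} for the agreement of the two definitions of Baum-Connes assembly.)
The map from $\Fr^1(G)=\ell^1(G)$ to $\Cr(G)$ factors through $\ell^1(\Lambda,C^*(V))$.
So the image of $K_0(\ell^1(G))$ in $K_0(\Cr(G))$
lies in the range of the Baum-Connes map for $\Lambda$ with coefficients in $C^*(V)$.
Since $V$ is amenable, this is the range of the Baum-Connes map for $G$ \cite{CE}.
The trace is rational on that range, by Theorem~0.3 of~\cite{Lu}.
\end{proof}

Proposition~\ref{P-Gp} uses the endpoint $p=1$,
and it does not distinguish the K-groups as abstract groups.

\begin{qst}
Are there a countable group $G$ and $p,q\in(1,\infty)$
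such that $K_*(\Fr^p(G))\not\cong K_*(\Fr^q(G))$?
\end{qst}

\begin{qst}
Can the groupoid in Theorem~\ref{T-Ex} be chosen to be minimal,
or to be a transformation groupoid?
\end{qst}

\begin{qst}
Does Theorem~\ref{T-Gpd} hold for amenable \'etale groupoids which are not Hausdorff?
\end{qst}

\end{document}
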